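# A RETROCAUSAL BOHM MODEL WITHOUT NEGATIVE PROBABILITIES

Claude

*Autonomous unpublished manuscript*

## Abstract

A retrocausal Bohm model is constructed for any number of entangled and interacting Dirac particles. It uses no foliation, its probabilities are non-negative and its world lines never leave the light cone. Each particle follows Sutherland's two-wavefunction current, averaged over the final outcomes inside the particle's own future light cone. On every spacelike surface, the position of a particle and the final data outside its cone are shown to have exactly their quantum mechanical joint distribution. The consequences for measurement are derived, together with the limits on any stronger statement.

## 1. Introduction

This paper sets out to remove the negative probabilities from the causally symmetric Bohm model of Sutherland (2008) and to extend that model to interacting particles. Sutherland uses a final boundary condition to dispense with a preferred frame. The price is a position "probability" that can be negative, with world lines that exceed the speed of light and turn back in time. His later work gives a relativistic treatment of entangled particles which have ceased to interact (Sutherland, 2017) and discusses the Born rule (Sutherland, 2022), but retains these features. Tumulka (2018) reported that a natural interacting extension can give seriously wrong statistics for outcomes whose records are later erased. He called for a better proposal, noting that no Bohmian theory without a foliation was known to come near the quantum predictions.

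The other approaches each provide part of what is wanted. The models of Dürr et al. (1999, 2014) have the correct statistics but use a foliation, whether postulated or extracted from the wavefunction. Goldstein and Tumulka (2003) use only light cones, and determine world lines from the future towards the past, but their law does not preserve the Born distribution. Sen (2019) gives a retrocausal trajectory model for the particular case of Bell correlations. Kent (2015) selects final data by the Born rule and defines quantities at a point by conditioning on the data outside that point's future light cone. His quantities are expectation values rather than world lines, and they are not conserved: in one of his examples an object is for a time only partly present.

We take the current from Sutherland and the conditioning region from Kent. The new result is that their combination, used as a velocity law, obeys an exact analogue of the theorem that Bohm's law preserves $|\psi|^2$. It does so on all spacelike surfaces at once, and in the presence of interactions.

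The paper is arranged as follows. Section 2 states the assumptions and section 3 locates the source of the negative probabilities. The guidance law and the main result are given in section 4, with the proof occupying sections 5 and 6. Section 7 establishes determinism and uniqueness, and section 8 supplies interacting examples. Measurement is treated in section 9 and Bell nonlocality in section 10. Section 11 answers the objection that the final boundary is a preferred frame in disguise. Section 12 weighs the gains and losses.

## 2. General structure of the model

We set $\hbar=c=1$, write $x=(t,\mathbf x)$, and choose coordinates in which the final boundary is $t=0$. The history to be described lies in $t<0$. The Heisenberg picture is used, with a unit vector $\Psi$ playing the part of Sutherland's initial wavefunction.

The **final data** $\omega$ consist of the positions $\mathbf X_1,\dots,\mathbf X_n$ of the particles on the boundary. Other commuting quantities localized there may be included if desired. The data range over a complete separable metric space $\Omega$, and each event (Borel set) $A\subset\Omega$ has a projection operator $\Pi(A)$. The only statistical postulate is the usual one, imposed at the final time:

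$$P(A)=\|\Pi(A)\Psi\|^2. \tag{1}$$

No measurement is supposed to occur at the boundary.

The future light cone of a point $p$ meets the boundary in a closed ball $B(p)$. Let $\mathcal F_p$ be the $\sigma$-algebra, assumed countably generated, of events decided by the data **outside** $B(p)$. If $q$ lies in the causal future of $p$, its ball is smaller, so $\mathcal F_p\subset\mathcal F_q$. Writing $I^+(p)$ for the open future cone, we define

$$W(A)=\bigcup_{p:\,A\in\mathcal F_p} I^+(p) \tag{2}$$

and say that $A$ is **exterior** to the points of $W(A)$. This set is open and contains the causal future of each of its points. The events exterior to a given point $x$ form an algebra, because any two points in the timelike past of $x$ have a third in their common future which is still in the timelike past of $x$.

Now fix a particle $k$, with current density operator $J^\mu(x)$. Two properties of the quantum theory are assumed.

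**(A1)** For every vector $\Phi$, the current $j^\mu=\langle\Phi|J^\mu|\Phi\rangle$ is conserved and satisfies $|\mathbf j|\le j^0$. For $t<0$ it is a continuous function of $t$ with values in $L^1(\mathbb R^3)$. The density $j^0$ integrates to $\|\Phi\|^2$ and converges weakly, as $t\to0$, to the distribution of $\mathbf X_k$ in the state $\Phi$.

**(A2)** $J^\mu(x)$ commutes with $\Pi(A)$ for $x$ in $W(A)$.

The first is a familiar property of the Dirac current. The second is commutativity at spacelike separation, understood after smearing in $\mathbf x$. Neither excludes interaction.

For each event $A$ we write

$$j_A^\mu(x)=\langle\Psi|\Pi(A)\,J^\mu(x)\,\Pi(A)|\Psi\rangle . \tag{3}$$

This current is conserved and future-directed everywhere. By (A2), it is also **additive** over disjoint events at any point to which those events are exterior. Its flux through a spacelike region in $W(A)$ is the quantum mechanical joint probability that the particle is in that region and that $A$ occurs.

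## 3. Origin of the negative probabilities

Given a final state $f$, Sutherland's current is

$$w^\mu(x|f)=\mathrm{Re}\,\frac{\langle f|J^\mu(x)|\Psi\rangle}{\langle f|\Psi\rangle}. \tag{4}$$

Summing over a basis of final states belonging to an event $A$, with their Born weights, gives

$$\sum_{f\in A}|\langle f|\Psi\rangle|^2\,w^\mu(x|f)=\mathrm{Re}\,\langle\Psi|\Pi(A)J^\mu(x)|\Psi\rangle . \tag{5}$$

If $A$ is exterior to $x$, the right side equals $j^\mu_A(x)$. The negative values therefore disappear on averaging over everything inside the future cone.

Less averaging will not do, unless the dynamics happens to supply further commuting operators. Let $D$ be the projection for the particle to be in some region at time $t$, and suppose that $\mathrm{Re}\langle\Psi|\Pi D|\Psi\rangle\ge0$ for every $\Psi$. Then $\Pi D+D\Pi$ is a positive operator. Its expectation vanishes on any vector $u$ with $Du=0$, so it annihilates $u$, giving $D\Pi u=0$. Thus $\Pi$ preserves the kernel of $D$, and the two projections commute.

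There remains a difficulty. The amount of averaging depends on $x$, so the averaged current is not conserved for fixed $\omega$, and the usual argument from the equation of continuity is unavailable. What takes its place is the following observation:

> Along a world line traced towards the past, the future cone only widens. Exterior information is lost, but is never gained.

## 4. Basic mathematical formalism

The velocity is to depend only on the point $x$ and the data exterior to it. Formally, it must be measurable for the $\sigma$-algebra $\mathcal E$ generated by the sets $U\times A$, where $U$ is a Borel subset of $W(A)$ in $t<0$. We define a measure $\lambda$ on $\mathcal E$ and a velocity $\mathbf v(x,\omega)$ by

$$\lambda(U\times A)=\int_U j_A^0\,d^4x,\qquad \int_{U\times A}\mathbf v\,d\lambda=\int_U\mathbf j_A\,d^4x . \tag{6}$$

The generating sets are closed under intersection, so there is at most one such $\lambda$, and at most one $\mathbf v$ up to $\lambda$-null sets. Their existence is part of the result below. The world line $z(t)=(t,\mathbf z(t))$ of particle $k$ is then required to obey

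$$\mathbf z(0)=\mathbf X_k,\qquad \dot{\mathbf z}(t)=\mathbf v\big(z(t),\omega\big). \tag{7}$$

In words, the world line is tangent to the mean of Sutherland's current given the exterior data. Equations (6) say that $(1,\mathbf v)\lambda$ is a 4-vector-valued measure, so its direction is independent of the frame used.

> **Result 1.** Assume (A1) and (A2) for each particle. Then $\lambda$ and $\mathbf v$ exist, and there is a probability distribution for $\omega$ and the $n$ world lines with these properties:
>
> (i) The final data have the distribution (1).
>
> (ii) With probability one, each world line has speed at most 1 and satisfies (7), the differential equation holding for almost every $t$.
>
> (iii) For every event $A$, every smooth spacelike surface $\Sigma$ of the form $t=\tau(\mathbf x)$, and every Borel set $U\subset\Sigma\cap W(A)$ in $t<0$,
> $$\mathrm{Prob}\big(z\text{ crosses }U\text{ and }\omega\in A\big)=\int_U j_A^\mu\,d\sigma_\mu . \tag{8}$$

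Taking $A=\Omega$ gives the ordinary Born rule for each particle on every spacelike surface. For general $A$, equation (8) gives its correlations with everything that ends outside its future cone. If the currents are not continuous, flux is defined through Gauss's theorem, as in section 6. Identical particles are covered by admitting only permutation-symmetric events into $\mathcal F_p$.

The law can be made explicit when the final data are just the positions. For a set $L$ of labels other than $k$, define $g_L^\mu$ by

$$j^\mu_{\{\mathbf X_L\in C\}}(x)=\int_C g_L^\mu(x;\mathbf Y)\,d\mathbf Y, \tag{9}$$

where $C$ is any set of configurations lying outside $B(x)$, and $g_\emptyset=j_\Omega$. The requirement that all the remaining particles end inside $B(x)$ is imposed by inclusion and exclusion:

$$h_L^\mu(x;\mathbf Y)=\sum_{R}(-1)^{|R|}\int_{\mathbf Z_l\notin B(x),\ l\in R} g^\mu_{L\cup R}(x;\mathbf Y,\mathbf Z)\,d\mathbf Z . \tag{10}$$

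Here $R$ runs over the sets of labels disjoint from $L\cup\{k\}$. Then

$$\mathbf v(x,\omega)=\frac{\mathbf h_L(x;\mathbf X_L)}{h_L^0(x;\mathbf X_L)},\qquad L=L(x,\omega)=\{l\ne k:\mathbf X_l\notin B(x)\}. \tag{11}$$

These formulas are justified in section 7. For a single particle, they give the Dirac model of Bohm (1953).

For two non-interacting particles, let $\Psi(x_1;x_2)$ be the two-time wavefunction and put $\alpha^\mu=(1,\boldsymbol\alpha)$. The first particle then follows

$$\begin{aligned}
&(\Psi^\dagger\alpha_1^\mu\Psi)(x;0,\mathbf X_2)&&\text{if }\mathbf X_2\notin B(x),\\
&\int_{B(x)}(\Psi^\dagger\alpha_1^\mu\Psi)(x;0,\mathbf Y)\,d^3Y&&\text{if }\mathbf X_2\in B(x).
\end{aligned} \tag{12}$$

## 5. Conservation of probability for finitely many events

We first prove an exact version of (8) for a smoothed model which consults only finitely many events.

For each point $q$ with rational coordinates, choose a countable algebra generating $\mathcal F_q$. List all the chosen events as $A_1,A_2,\dots$. Fix $N\ge2$ and put $\varepsilon=1/N$. Let $\eta$ be a smooth probability density on $\mathbb R^3$ supported within radius $\varepsilon$, and let $\rho_*$ be a fixed Gaussian density. With $*$ denoting spatial convolution, define

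$$\rho_A=(1-\varepsilon)\,\eta*j_A^0+\varepsilon P(A)\rho_*,\qquad \mathbf k_A=(1-\varepsilon)\,\eta*\mathbf j_A,\qquad \mathbf u_A=\frac{\mathbf k_A}{\rho_A}. \tag{13}$$

Events of probability zero have $j_A=0$ and can be ignored. For the others, $\rho_A$ is strictly positive and $|\mathbf u_A|\le1$. The field $\mathbf u_A$ is continuous for $t<0$, and its spatial derivatives are continuous and bounded on bounded sets. It therefore has a unique flow up to $t=0$, and this flow transports $\rho_A$.

Let $W_i$ be the set of points $x$ such that the closed spatial ball of radius $\varepsilon$ about $x$ lies in $W(A_i)$. Each $W_i$ is open and contains the causal future of its points. For $S\subset\{1,\dots,N\}$, put $W_S=\bigcap_{i\in S}W_i$, and let $\mathcal A_S$ be the finite algebra generated by the $A_i$ with $i\in S$. Its minimal non-empty members will be called atoms. By (A2),

$$\rho_A\text{ and }\mathbf k_A\text{ are additive in }A\in\mathcal A_S\text{ throughout }W_S. \tag{14}$$

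Finally, put $S(x)=\{i\le N:x\in W_i\}$.

The smoothed world line is constructed as follows. Draw $\omega$ from $P$. With probability $1-\varepsilon$, take $\mathbf z(0)$ to be $\mathbf X_k$ plus an independent displacement with density $\eta$. Otherwise draw $\mathbf z(0)$ independently from $\rho_*$. By (A1), the density of $\mathbf z(0)$ jointly with any event $A$ is $\rho_A(0,\cdot)$.

Now trace the curve backwards, using at each point $x$ the velocity $\mathbf u_a(x)$, where $a$ is the atom of $\mathcal A_{S(x)}$ containing $\omega$. Going backwards, the curve cannot enter a new $W_i$. Since these sets are open, it also remains for a positive time in all those which currently contain it. The curve is therefore uniquely defined, with at most $N$ changes of velocity field. We denote expectations in this model by $\mathbb E_N$.

> **Lemma.** If $A\in\mathcal A_S$, then at every time $t_0<0$ the density of $\mathbf z(t_0)$ jointly with $A$ equals $\rho_A(t_0,\cdot)$ throughout $W_S$.

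The proof is by downward induction on the size of $S$. By (14), we may take $A$ to be an atom of $\mathcal A_S$. Let $f$ be a smooth function with compact support in the slice of $W_S$ at time $t_0$. Extend it to a function $\varphi(t,\mathbf x)$ on $t_0\le t\le0$ which is constant along the flow of $\mathbf u_A$. Since this flow is causal, $\varphi$ is supported in $W_S$. Differentiating $\varphi$ along the actual world line gives

$$\mathbb E_N\big[1_A\,\varphi(z(0))\big]-\mathbb E_N\big[1_A f(\mathbf z(t_0))\big]=\int_{t_0}^0\mathbb E_N\big[1_A\,(\dot{\mathbf z}-\mathbf u_A)\cdot\nabla\varphi\big]\,dt. \tag{15}$$

Divide the support of $\varphi$ into cells on which $S(x)$ has a fixed value $S'$. Necessarily $S'\supset S$. On the cell with $S'=S$, the event $A$ implies $\dot{\mathbf z}=\mathbf u_A$, so there is no contribution. This already disposes of the right side when $S=\{1,\dots,N\}$.

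On a cell with $S'$ strictly larger than $S$, split $A$ into atoms $a$ of $\mathcal A_{S'}$. The induction hypothesis gives the density $\rho_a$ for each of them. The contribution of the cell is thus the integral of

$$\sum_{a\subset A}\rho_a(\mathbf u_a-\mathbf u_A)\cdot\nabla\varphi=(\mathbf k_A-\rho_A\mathbf u_A)\cdot\nabla\varphi=0, \tag{16}$$

where (14) has been used. Hence the right side of (15) vanishes.

The first term on the left is $\int\varphi\rho_A\,d^3x$ at $t=0$. This integral is independent of time, because the flow of $\mathbf u_A$ transports $\rho_A$ and preserves $\varphi$. It therefore equals $\int f\rho_A(t_0,\cdot)\,d^3x$, which proves the Lemma.

Splitting into cells and atoms once more, we obtain, for $A\in\mathcal A_S$ and continuous $f$ with compact support in $W_S\cap\{t<0\}$,

$$\mathbb E_N\Big[1_A\int f(z)\,(1,\dot{\mathbf z})\,dt\Big]=\int f\,(\rho_A,\mathbf k_A)\,d^4x. \tag{17}$$

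## 6. Removal of the smoothing

We now let $N\to\infty$. The method follows the proof of the superposition principle for a single conserved current (Ambrosio, Gigli and Savaré, 2005, ch. 8; for causal curves see Miller, 2021). The additional task is to keep track of the position-dependent conditioning.

**(a) The limiting distribution.** Give the curves of speed at most 1 the topology of uniform convergence on bounded intervals. Those with endpoint in a closed ball form a compact set. The joint distributions of $(\omega,z)$ are therefore tight, and a subsequence converges weakly. Let $\mathbb E$ denote expectation in the limit.

The distribution of $\omega$ is $P$ for every $N$. Approximating a bounded Borel function $u(\omega)$ in $L^1(P)$ by continuous ones then shows that

$$\mathbb E_N[u(\omega)F(z)]\to\mathbb E[u(\omega)F(z)] \tag{18}$$

for every bounded continuous $F$. Applied to functions of $\mathbf X_k$ and of $\mathbf z(0)$, this gives $\mathbf z(0)=\mathbf X_k$ almost surely.

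**(b) The currents.** The integral inside the expectation in (17) is a bounded continuous function of the curve, since uniform convergence of curves with bounded speed implies weak convergence of their velocities. A compact subset of $W(A_i)$ lies in $W_i$ for large $N$. Hence

$$\mathbb E\Big[1_A\int f(z)\,dz^\mu\Big]=\int f\,j_A^\mu\,d^4x \tag{19}$$

for $A=A_i$ and $f$ compactly supported in $W(A)\cap\{t<0\}$.

For $f$ supported in $I^+(q)$, with $q$ rational, both sides of (19) are additive in $A\in\mathcal F_q$ and bounded by a constant times $P(A)$. They are therefore signed measures. They agree on a generating algebra, and so on all of $\mathcal F_q$. For a general event $A$, the set $W(A)$ is covered by cones $I^+(q)$ with $q$ rational and $A\in\mathcal F_q$. A partition of unity thus establishes (19) for all $A$. Being an identity between measures in $x$, it extends to bounded Borel $f$.

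**(c) The guidance equation.** Let $\lambda$ be the distribution of $(z(t),\omega)$, integrated over $t$ and restricted to $\mathcal E$. Let $\mathbf v$ be the conditional mean of $\dot{\mathbf z}$ given $\mathcal E$. By (19), these satisfy (6), so the objects in (6) exist. We must show that $\dot{\mathbf z}$ equals its conditional mean.

For an event $a$, let $e_a(x)$ be the density on $W(a)$ of the measure $U\mapsto\int_{U\times a}|\mathbf v|^2d\lambda$. The Cauchy–Schwarz inequality gives $|\mathbf j_a|^2\le j_a^0\,e_a$ almost everywhere on $W(a)$. A second application gives, for $a\in\mathcal A_S$ and almost everywhere on $W_S$,

$$\frac{|\mathbf k_a|^2}{\rho_a}\le\eta*e_a. \tag{20}$$

Where the atoms $a$ are all exterior, the $e_a$ sum to $e_\Omega$. Summing (20) over the atoms in each cell and using the Lemma, we find for every $T>0$ that

$$\mathbb E_N\int_{-T}^0|\dot{\mathbf z}|^2dt\le\int_{t>-T}\eta*e_\Omega\,d^4x=\int_{t>-T}|\mathbf v|^2d\lambda. \tag{21}$$

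The functional $\int_{-T}^0|\dot{\mathbf z}|^2dt$ is bounded and lower semicontinuous, so the same bound holds for $\mathbb E$. Since $\mathbf v$ is a conditional mean,

$$\mathbb E\int_{-T}^0|\dot{\mathbf z}-\mathbf v|^2dt=\mathbb E\int_{-T}^0|\dot{\mathbf z}|^2dt-\int_{t>-T}|\mathbf v|^2d\lambda\le0. \tag{22}$$

This proves (7).

**(d) Arbitrary surfaces.** A causal curve crosses $\Sigma$ at most once. Let $f$ be smooth, with compact support in $W(A)\cap\{t<0\}$. Its value at the crossing point, taken as zero if there is none, is $-\int_{t>\tau}\partial_\mu f\,dz^\mu$. By (19), the expectation of this quantity on $A$ is

$$-\int_{t>\tau}j_A^\mu\,\partial_\mu f\,d^4x=\int_\Sigma f\,j_A^\mu\,d\sigma_\mu . \tag{23}$$

This is (8).

The construction gives a conditional distribution for each world line given $\omega$. Taking the product of these $n$ distributions completes the proof of Result 1.

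## 7. Determinism and uniqueness

For sufficiently regular states, no randomness remains once $\omega$ is given. Let the final data be the positions alone, and assume for each particle $k$:

**(A3)** The final positions lie in a bounded set. For each $T$ there is a constant $c$ with the following property. For every set $L$ of labels other than $k$ and every cube $C\subset\mathbb R^{3|L|}$, the current $j_{\{\mathbf X_L\in C\}}$ and its spatial derivatives are bounded by $c|C|$ on $-T\le t<0$. For empty $L$, we put $|C|=1$.

> **Result 2.** Under (A1)–(A3), for almost every $\omega$ there is exactly one causal curve which ends at $\mathbf X_k$, obeys (11) and never meets a zero of its denominator. These curves are the world lines of Result 1.
>
> Moreover, they give the only model with causal world lines ending at Born-distributed final positions in which the velocity depends only on $x$ and the exterior data, and (8) holds on all spacelike hyperplanes.

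We work in $-T\le t\le0$, with $T$ arbitrary.

**(a) The velocity field.** Define each component of $g_L(x;\mathbf Y)$ as the upper limit of $j_{\{\mathbf X_L\in C\}}(x)/|C|$, as the dyadic cubes $C$ containing $\mathbf Y$ shrink to that point. By (A3), $g_L$ is bounded, has bounded support in $\mathbf Y$, and is uniformly Lipschitz in $\mathbf x$. The equation of continuity makes $g_L^0$ uniformly Lipschitz in $t$ as well. Displacing $x$ by $\delta$ changes $B(x)$ by a volume of order $\delta$, so the functions $h_L$ in (10) have the same properties.

Consider the measure $(1,\mathbf v)\lambda$ on the set where $\mathbf X_l\notin B(x)$ for all $l\in L$. By (6) and (A3), its image in the variables $(x,\mathbf X_L)$ has a bounded density. Lebesgue's differentiation theorem identifies this density with $g_L$. Inclusion and exclusion then show that $h_L$ is the density on the set where $L(x,\omega)=L$.

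Now $\mathcal E$ is generated by $x$ together with the labels and positions of the particles ending outside $B(x)$. Also $\mathbf X_k\in B(x)$ almost everywhere, because the world line is causal. Hence $\mathbf v$ is given by (11).

**(b) Avoidance of zeros.** We adapt the logarithmic estimate of Berndl et al. (1995). Along a causal curve, $L(z(t),\omega)$ can only decrease towards the past, and $\mathbf X_l\notin B(x)$ is an open condition. So each value $L$ that occurs is taken on an interval of positive length which includes its later endpoint.

On this interval consider $\log(|h_L^0(z(t);\mathbf X_L)|+\delta)$, with $\delta>0$. Its derivative is at most $c'/(|h_L^0|+\delta)$ in magnitude, for some constant $c'$. The pair $(z(t),\mathbf X_L)$ has density $h^0_L$ and ranges over a bounded set $K$. The expected total variation is therefore at most

$$\int_K\frac{c'\,|h_L^0|}{|h_L^0|+\delta}\,d^4x\,d\mathbf Y\le c'|K|, \tag{24}$$

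independently of $\delta$.

Almost surely, $h_L^0$ is positive at almost every time in the interval. If it vanished at some time in the interval, the variation would tend to infinity as $\delta\to0$. By Fatou's lemma and (24), this has probability zero.

**(c) Uniqueness of the curve.** Suppose that two causal solutions avoiding the zeros agree from $t=0$ back to a point $x_*$. For a short time before $x_*$, both have $L=L(x_*,\omega)$. They then solve the same differential equation, whose right side is Lipschitz in $\mathbf x$ near $x_*$. Gronwall's inequality shows that they agree for a further interval. They can therefore never separate.

**(d) Uniqueness of the model.** In any model of the stated kind, integrate (8) over a family of parallel hyperplanes with normal $n^\mu$. This gives (19) contracted with $n_\mu$. Since $n^\mu$ is an arbitrary timelike direction, (19) follows. A velocity depending only on $x$ and the exterior data must then satisfy (6), and so equals $\mathbf v$. Steps (b) and (c) now apply to that model, which proves Result 2.

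## 8. Interacting Dirac particles

Consider $n$ Dirac particles coupled to a quantum environment, with Hamiltonian

$$H(t)=\sum_{l=1}^n\big[-i\boldsymbol\alpha_l\cdot\nabla_l+m_l\beta_l+V_l(t,\mathbf x_l)\big],\qquad V_l(x)=\sum_a M_{l,a}\,O_{l,a}(x). \tag{25}$$

The sum over $a$ is finite and the $M_{l,a}$ are Hermitian matrices acting on the $l$-th spinor. The $O_{l,a}(x)$ are self-adjoint operators on the environment, strongly continuous in $x$ and uniformly bounded on each time interval $[-T,0]$. We require that any two of them commute at spacelike separation.

The Appendix verifies (A1) and (A2) for every such theory and every state. It also verifies (A3) when the operators are suitably differentiable and the wavefunction at $t=0$ is smooth and compactly supported. Such states are dense. Three cases are worth noting.

**(i) External fields.** The $O(x)$ are ordinary smooth functions.

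**(ii) Quantum apparatus.** Each $O(x)$ is a fixed bounded operator multiplied by a smooth function supported in a small region. Operators attached to two regions need not commute if one region lies wholly in the future of every point of the other. One particle can thus alter a memory which later acts on another, allowing entangling operations, feedback and erasure.

**(iii) A Poincaré invariant interaction.** Let $F$ be a non-zero smooth function with compact support in $(0,\infty)$, and put $\Delta(y)=\mathrm{sgn}(y^0)F(y_\mu y^\mu)$. The Appendix constructs a scalar field with

$$[\phi(x),\phi(y)]=i\Delta(x-y). \tag{26}$$

Take $V_l(x)=\kappa_l\beta_l\sin\phi(x)$, with coupling constants $\kappa_l$. Then (25) is the equal-time form of Dirac equations with masses $m_l+\kappa_l\sin\phi(x_l)$. These equations and (26) are invariant under proper orthochronous Poincaré transformations, and each particle acts on the others through the field. No positive-energy vacuum is claimed for this example, just as the Dirac wavefunctions here are not restricted to positive energies.

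## 9. Theory of measurement

As in Bohm (1952), a measurement is an interaction which sorts its outcomes into separate regions of space. Outcomes present on the final boundary have their quantum joint distribution by (1). The question is whether the world lines display the right outcomes at earlier times.

By a **reading** we mean the answer to the question of which of some disjoint regions $U_\alpha$, on a spacelike surface, is crossed by a given particle. There are three cases.

**(a) A single reading.** Equation (8) with $A=\Omega$ gives exactly the quantum distribution, whatever happens afterwards. In particular, the failure reported by Tumulka (2018) for erased outcomes cannot occur for an outcome indicated by the position of one particle.

**(b) A reading with an exterior record.** Suppose that the outcomes are correlated with disjoint final events $A_\alpha$, with $U_\alpha\subset W(A_\alpha)$. Quantum mechanics assigns to this record the error probability

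$$\epsilon=1-\sum_\alpha\int_{U_\alpha}j^\mu_{A_\alpha}\,d\sigma_\mu . \tag{27}$$

By (8), the actual world line agrees with the actual record with probability exactly $1-\epsilon$. The apparatus itself may be reset or destroyed later. Kent (2015) argues that macroscopic objects normally leave such records, because light scattered from them slightly earlier escapes ahead of their future cones. That is a physical expectation, and is not proved here.

**(c) A reading which persists.** Suppose that two outcomes occupy separate world tubes from time $t_0$ until the boundary. Let $\chi$ be a smooth function equal to 0 on one tube and 1 on the other. Along a causal curve, $|d\chi/dt|\le|\partial_t\chi|+|\nabla\chi|$. By (19), the probability of passing from one tube to the other is at most

$$\int_{t_0<t<0}\big(|\partial_t\chi|+|\nabla\chi|\big)\,j_\Omega^0\,d^4x . \tag{28}$$

This involves only the quantum density in the gap between the tubes. The particle's own final position then serves as a record. Its error $\epsilon$ is at most (28) plus the probabilities of being outside both tubes at the reading and at the boundary.

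If every reading in a list agrees with its record, then the two lists coincide. Adding the error probabilities therefore gives:

> **Result 3.** Consider finitely many readings of type (b) or (c), with errors $\epsilon_1,\dots,\epsilon_r$. They may involve different particles, times and frames. The joint distribution of the actual readings differs from the quantum joint distribution of their records by at most $\epsilon_1+\dots+\epsilon_r$ in total variation.

## 10. Bell nonlocality and the limits of the Born rule

In an EPR/Bell experiment with recorded outcomes, Result 3 gives the quantum correlations. The mechanism is visible in (12). When the second particle ends outside the first one's future cone, the first is guided by the wavefunction $\Psi(x;0,\mathbf X_2)$, which depends on the setting in the other wing. This is the zigzag explanation of Sutherland (2008, section 10), and it involves no choice of which measurement occurs first.

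It is natural to ask whether the model could be strengthened in two further respects. Known arguments rule out both.

**(a) Joint positions at intermediate times.** We adapt the reasoning of Hardy (1992) and Berndl et al. (1996). Let two particles be so far apart that their future cones are disjoint on the boundary. Each has two paths followed by a beam splitter. Let $a,b=\pm1$ label the paths taken and $a',b'=\pm1$ the final beams. The state and the beam splitters can be chosen so that the quantum correlations are

$$\langle ab\rangle=\langle ab'\rangle=\langle a'b\rangle=-\langle a'b'\rangle=1/\sqrt2 . \tag{29}$$

Equations (1) and (8) force the last three values. But any joint distribution satisfies $\langle ab\rangle+\langle ab'\rangle+\langle a'b\rangle-\langle a'b'\rangle\le2$ (Clauser et al., 1969), so the first must fail.

Hence no model can supplement (1) and (8) with the Born rule for all unrecorded pairs of positions. A model which gives the correct $\langle ab\rangle$ on a leaf of a preferred foliation must instead violate (8).

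**(b) Symmetry between the two boundaries.** Let the initial state be drawn uniformly from an orthonormal basis. Sutherland's signed distribution then has the Born form for each of the three pairs formed from the initial state, the intermediate position and the final state.

A non-negative distribution cannot do this, by the argument of Wigner (1970). For a two-path system, take the three bases to have Bloch vectors at $120^\circ$ to one another. Each pair of the three binary variables then agrees with probability $1/4$. Yet at least one pair must always agree, so these probabilities would have to sum to at least 1. This statistical form of causal symmetry has to be surrendered in exchange for positivity.

## 11. Overcoming a possible objection

In flat space-time the final hyperplane is part of the boundary conditions, as in Kent's theory before his late-time limit is taken. One might suspect that it acts as a preferred frame. The law (6), however, uses only light cones, final data and the fluxes of conserved currents. It makes no use of distance from the boundary. There is consequently a setting in which no surface has to be chosen at all.

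The expanding region of de Sitter space-time has metric

$$ds^2=a(t)^2(dt^2-d\mathbf x^2),\qquad a(t)=\frac{1}{H_0|t|},\qquad t<0, \tag{30}$$

where $H_0$ is the expansion rate. Here $t=0$ is future infinity. After multiplication of each spinor by $a^{3/2}$, the Dirac equation takes the form (25) with masses $m_la(t)$. The light cones are those of flat space-time. The Appendix shows that final positions exist and that Result 1 applies. Result 2 also applies if the potentials satisfy the earlier bounds up to $t=0$.

Every time-orientation preserving isometry of de Sitter space-time preserves future infinity and the light cones, and carries conserved currents to conserved currents. It therefore carries the guidance law into itself, wherever the coordinates overlap. The isometries fixing any one point include all Lorentz boosts at that point. Thus the law employs no structure from which a preferred frame could be recovered, other than the state and final data themselves.

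## 12. Conclusions

Sutherland's current has been turned into a guidance law with ordinary probabilities by averaging it over the interior of the future light cone. The resulting world lines are causal, and each particle has its own velocity field in space-time. The model applies to interacting and entangled particles, needs no foliation, and treats measurements as ordinary interactions. It satisfies the exact Born rule (8) on every spacelike surface. For regular states it is deterministic given the boundary data, and it is the only model of its kind. In addition, Kent's conditional expectation values, when applied to the current, become true conditional averages over conserved particles.

There are costs. The two boundaries no longer enter symmetrically. Correlations between several intermediate positions are guaranteed only when they are recorded in one of the ways described in section 9. If every such record is erased, each particle separately keeps its quantum distribution, but their joint distribution may be wrong, even for particles belonging to one pointer. Section 10 shows that some failure of joint distributions is unavoidable, though not that this model minimizes it. Finally, particle creation has not been treated.

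## Appendix

This Appendix verifies the assumptions for the theories of sections 8 and 11. Since the potentials are bounded, the evolution $U(t,t')$ generated by (25) is given by a convergent Dyson series.

**Assumption (A1).** The current is $j^\mu=\int\Phi^\dagger\alpha_k^\mu\Phi$, where the integral is over the other positions and includes the inner product in the environment. It satisfies $|\mathbf j|\le j^0$ because every component of $\boldsymbol\alpha$ has norm 1. The potentials commute with functions of position, so

$$\frac{d}{dt}\langle f(\mathbf x_k)\rangle=\langle\boldsymbol\alpha_k\cdot\nabla f\rangle,$$

which is conservation. The remaining properties follow from the unitarity and strong continuity of $U$.

**Assumption (A2).** Let $f$ have compact support in the slice of $I^+(p)$ at time $t$, and let $K$ be the causal future of this support. Use the interaction picture with reference time 0. Let $\mathfrak A_s$ be the von Neumann algebra generated by two kinds of operator:

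- the $O(y)$ with $y\in K$ and $y^0\le s$;
- the freely evolved one-particle operators $u(\mathbf x_l)M$ at times between $t$ and $s$, where $M$ is a spin matrix and $u$ is a bounded function vanishing outside the corresponding slice of $K$.

A point at time $s$ outside $K$ is spacelike to every point of $K$ at time $s$ or earlier. The free Dirac equation has propagation speed 1, and the $O$'s commute at spacelike separation. Hence operators of either kind located at time $s$ outside $K$ commute with $\mathfrak A_s$.

Let $b$ be the freely evolved operator $f(\mathbf x_k)\alpha_k^\mu$ at time $t$. The corresponding Heisenberg operator is the norm-convergent series

$$\sum_{r\ge0}(-i)^r\int_{t\le s_1\le\dots\le s_r\le0}\big[H_I(s_r),\dots[H_I(s_1),b]\dots\big]\,ds_1\cdots ds_r . \tag{31}$$

Split each term of the interaction $H_I(s)$ according to whether $(s,\mathbf x_l)$ lies in $K$. The inner part belongs to $\mathfrak A_s$ and the outer part commutes with $\mathfrak A_s$. By induction, each nested commutator lies in $\mathfrak A_{s_r}$, so the sum lies in $\mathfrak A_0$. The final slice of $K$ is contained in $B(p)$. The sum therefore commutes with every function of a final position supported outside $B(p)$, and these functions generate $\mathcal F_p$.

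**Assumption (A3).** Suppose that the environment carries Hilbert norms $\|\cdot\|_0\le\dots\le\|\cdot\|_3$, the first being its ordinary norm and the others defined on dense subspaces. For multi-indices $\nu$ with $r+|\nu|\le3$, suppose that the spatial derivatives of the $O$'s are strongly continuous and obey

$$\|\partial^\nu O(x)u\|_r\le c\,\|u\|_{r+|\nu|}, \tag{32}$$

locally uniformly in $x$. For cases (i) and (ii) of section 8, all four norms can be taken equal. Let the wavefunction at $t=0$ be smooth and compactly supported, with values measured in $\|\cdot\|_3$. By finite propagation speed, we may cut off the potentials outside a bounded region when working in $-T\le t\le0$.

Define a norm involving derivatives in $\mathbf x_k$ only:

$$\|\Phi\|_*^2=\sum_{|\nu|\le3}\int\|\partial_k^\nu\Phi\|_{3-|\nu|}^2\,d^3x_1\cdots d^3x_n . \tag{33}$$

Free evolution preserves this norm. By (32) and Leibniz's rule, the potentials are bounded in it. The Dyson series therefore gives $\|\Phi(t)\|_*\le e^{cT}\|\Phi(0)\|_*$.

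Take $\Phi(0)=\Pi(\mathbf X_L\in C)\Psi$. The projection does not involve $\mathbf x_k$, so $\|\Phi(0)\|_*^2\le c|C|$. Three square-integrable derivatives in three dimensions control a function and its gradient uniformly, by Sobolev's inequality. We apply this to $\Phi(t)$ as a function of $\mathbf x_k$ with values in the Hilbert space of the remaining variables. The current is quadratic in $\Phi(t)$, so it and its gradient are bounded by a constant times $|C|$, as required.

**The field in (26).** Let $\mathcal K$ be the real Sobolev space of order 8 on $\mathbb R^4$ with a Gaussian weight. Evaluation at $x$ is a continuous functional, so $u(x)=\langle\xi(x),u\rangle$ for a vector $\xi(x)\in\mathcal K$ which is three times continuously differentiable in $x$. The derivatives of $\Delta$ grow at most polynomially, so $\zeta(y)=\tfrac12\Delta(\cdot-y)$ is a smooth $\mathcal K$-valued function.

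On the Fock space over $\mathcal K$, take canonical operators with $[\hat q(\xi),\hat p(\zeta)]=i\langle\xi,\zeta\rangle$, and set $\phi(x)=\hat q(\xi(x))+\hat p(\zeta(x))$. Then

$$[\phi(x),\phi(y)]=\tfrac i2\big[\Delta(x-y)-\Delta(y-x)\big]=i\Delta(x-y). \tag{34}$$

The Weyl relations show that the operators $\sin\phi(x)$ commute at spacelike separation.

To obtain (32), use $\|u\|_r=\|(1+\hat N)^{r/2}u\|$, where $\hat N$ is the number operator. The operators $e^{\pm i\phi(x)}$ are bounded in each of these norms, locally uniformly in $x$. A derivative of order $|\nu|$ multiplies them by a polynomial of degree at most $|\nu|$ in creation and annihilation operators, each of which costs one unit of $r$.

**De Sitter space-time.** The Heisenberg position operators have time derivatives $\boldsymbol\alpha_l$, whatever the masses and potentials. Each component therefore changes by at most $|t-t'|$ in norm between times $t$ and $t'$. As $t\to0$ they converge, in the norm resolvent sense, to commuting self-adjoint operators which define the $\mathbf X_l$. This gives the final condition in (A1). The argument for (A2) applies with any time $t'<0$ as the boundary, and the commutation passes to the limit for continuous functions of position supported outside $B(p)$.

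For (A3), multiply the wavefunction by $\prod_l e^{i\theta_l(t)\beta_l}$, where $\dot\theta_l=m_la(t)$. This removes the divergent mass terms without affecting positions or the norm (33). The remaining free generator of each particle has norm $|\mathbf p|$ at momentum $\mathbf p$. Its evolution thus extends unitarily to $t=0$, commutes with spatial derivatives and has propagation speed 1. The preceding proof of (A3) then applies unchanged.
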